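# EXACT TAIL ASYMPTOTICS FOR THE HOMOZYGOSITY OF THE POISSON–DIRICHLET DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

The known deviation principles for the homozygosity $H_m$ of the Poisson–Dirichlet distribution give the logarithms of its tail probabilities, on separate ranges, as the mutation rate $\theta$ tends to infinity. In this paper both tail probabilities are determined up to a factor $1+o(1)$, uniformly over the whole range $0<H_m<1$. The results hold for every real order $m>1$ and for the two-parameter family. They yield a deviation principle at each intermediate scale. In particular, the moderate-deviation principle of Feng and Gao holds exactly when $a(\theta)/\theta^{(m-1)/(2m-1)}\to\infty$. At the critical scale the rate function has a corner, where one exceptionally frequent allele appears.

**1. Introduction.** For $0\le\alpha<1$ and $\theta>0$, take independent random variables $U_k$, $k\ge1$, with laws Beta$(1-\alpha,\theta+k\alpha)$, and put

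$$X_1=U_1,\qquad X_k=(1-U_1)\cdots(1-U_{k-1})U_k,\quad k\ge2. \tag{1.1}$$

The decreasing rearrangement $\mathbf P=(P_1,P_2,\ldots)$ of this sequence has the Poisson–Dirichlet distribution PD$(\alpha,\theta)$ of Pitman and Yor [17]. The case $\alpha=0$ is Kingman's model [15] for allele frequencies at a neutral locus with scaled mutation rate $\theta$.

For real $m>1$, the homozygosity of order $m$ and its scaled version are

$$H_m=\sum_{i\ge1}P_i^m,\qquad W_\theta=\theta^{m-1}H_m .$$

Set

$$\mu=\frac{\Gamma(m-\alpha)}{\Gamma(1-\alpha)},\qquad v=\frac{\Gamma(2m-\alpha)}{\Gamma(1-\alpha)}+(\alpha-m^2)\mu^2,\qquad L=\theta^{1/(2m-1)} .$$

By the work of Griffiths [12], Joyce, Krone and Kurtz [14] and Handa [13],

$$\sqrt\theta\,(W_\theta-\mu)\Rightarrow N(0,v),\qquad\theta\to\infty. \tag{1.2}$$

Large deviation principles (LDP) for the unscaled frequencies were obtained in [4, 8]. For $\alpha=0$ and integer $m\ge2$, Feng and Gao [9, Theorem 6.1] proved a moderate-deviation principle (MDP) for $a(\theta)(W_\theta-\mu)$ with rate function $z^2/(2v)$. They assumed that $a(\theta)=o(\sqrt\theta)$ and that, for some $\varepsilon>0$,

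$$\liminf_{\theta\to\infty}a^{1-\varepsilon}(\theta)/L^{m-1}>0. \tag{1.3}$$

They showed that the power of $L$ cannot be lowered, and they extended the theorem to $\alpha>0$ in [10]. Dawson and Feng [5] later settled the case $a(\theta)=1$. All of these results are logarithmic. To our knowledge, neither the critical scale $a(\theta)\asymp L^{m-1}$ nor the exact size of the probabilities has been treated.

We find asymptotic equivalents for $P\{W_\theta\le w\}$, uniformly in $0<w\le\mu$ (Theorem 4.1), and for $P\{W_\theta\ge w\}$, uniformly in $\mu\le w<\theta^{m-1}$ (Theorem 6.1). These two ranges contain every possible value of $W_\theta$. The lower tail is given by one saddlepoint formula. The upper tail is the sum of a Gaussian term with a Cramér correction and a term produced by one large frequency. For example, if $\alpha=0$ and $x>0$ is fixed, then

$$P\{\theta H_2\ge1+x\}\sim\sqrt{\frac\theta x}\,\exp\Big\{-\sqrt{\theta x}-1-\frac x2+\frac1{4x}\Big\}. \tag{1.4}$$

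The two-term structure goes back to A. V. Nagaev [16], who studied sums of i.i.d. variables with stretched exponential tails; see also [7]. Our critical rate function has the form found for such sums in [3], and the use of truncation followed by tilting comes from this literature. For i.i.d. variables with a prescribed sum, the transition has been studied in statistical physics [11, 18]. Different speeds for the two tails were found in [6] for a related statistic of Kingman's coalescent. The i.i.d. theorems do not apply directly here: $H_m$ is a ratio of dependent sums, and exponential equivalence is too coarse to remove the denominator at the precision $1+o(1)$. We condition on the denominator instead, which does not change the law of $\mathbf P$. This leads to a double saddlepoint approximation in the spirit of [1, 2], which has to be justified uniformly over a noncompact set of tilts.

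Section 2 contains two representations of PD$(\alpha,\theta)$. A uniform local limit theorem is proved in Section 3 and applied to the lower tail in Section 4. Section 5 treats the upper tail when all frequencies are bounded, and Section 6 removes the bound. The deviation principles, and the exact range of the normal approximation for $m>2$, are derived in Section 7.

**2. Preliminaries.** Throughout, $\alpha$ and $m$ are fixed and $\theta\to\infty$. The letters $c,C$ denote positive constants that may change from line to line. We write $A\sim B$ if $A/B\to1$, and $\bar\Phi$ is the standard normal tail. To prove a uniform statement we follow an arbitrary sequence of parameters and pass to subsequences when convenient.

2.1. *Exponential tilting.* Put

$$\nu(du)=\frac{u^{-1-\alpha}e^{-u}}{\Gamma(1-\alpha)}\,du,\qquad \mathbf z(u)=(u,u^m),\qquad u>0.$$

Let $\sigma$ be independent of $\mathbf P$, with the Gamma$(\theta,1)$ density $g_\theta$, and set $\sigma_i=\sigma P_i$. We use the following representation ([15] and [17, Proposition 21]). If $\alpha=0$, the $\sigma_i$ form a Poisson process with mean measure $\theta\nu$. If $\alpha>0$, they form a mixed Poisson process with mean measure $\alpha\gamma\nu$, where $\gamma$ is Gamma$(\theta/\alpha,1)$. Let

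$$S=(S_1,S_2)=\sum_i\mathbf z(\sigma_i)=(\sigma,\sigma^mH_m).$$

Write $\ell(x)=x$ if $\alpha=0$ and $\ell(x)=-\alpha^{-1}\log(1-\alpha x)$ otherwise. For $\lambda=(s,t)$ and $0<M\le\infty$, define

$$\psi_M(\lambda)=\int\big(e^{\lambda\cdot\mathbf z(u)}1_{\{u\le M\}}-1\big)\nu(du),\qquad D=1-\alpha\psi_M(\lambda),\qquad\Lambda_M=\ell\circ\psi_M .$$

Call $(\lambda,M)$ *admissible* if $D>0$ and one of the following holds: $M<\infty$; $t<0$; $t=0$ and $s<1$. For such a pair, Campbell's theorem shows that

$$dQ=e^{\lambda\cdot S-\theta\Lambda_M(\lambda)}1_{\{\sigma_1\le M\}}\,dP$$

is a probability measure. With $\rho(du)=e^{\lambda\cdot\mathbf z(u)}1_{\{u\le M\}}\nu(du)$, it also gives

$$E_Qe^{i\omega\cdot S}=e^{\theta\ell(\chi(\omega)/D)},\qquad\chi(\omega)=\int(e^{i\omega\cdot\mathbf z}-1)\,d\rho. \tag{2.1}$$

Under $Q$, the vector $S$ has mean $\theta\nabla\Lambda_M$ and covariance $\theta\Sigma$, where $\Sigma$ is the Hessian of $\Lambda_M$:

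$$\nabla\Lambda_M=\frac1D\int\mathbf z\,d\rho,\qquad\Sigma=\frac1D\int\mathbf z\mathbf z^{T}d\rho+\alpha\nabla\Lambda_M\nabla\Lambda_M^T. \tag{2.2}$$

We write $\Lambda=\Lambda_\infty$, whose derivatives at $t=0$ are one-sided. At $\lambda=0$, $M=\infty$ one finds $\nabla\Lambda=(1,\mu)$, $\Sigma_{11}=1$, $\Sigma_{12}=m\mu$ and $\det\Sigma=v$.

2.2. *The largest frequency.* The sequence (1.1) is a size-biased permutation of $\mathbf P$ [17, Proposition 2]. Set

$$n=\theta+\alpha,\qquad V=\frac{nP_1}{1-P_1}\ge\theta P_1,\qquad q_\theta(y,M)=P\{W_\theta\ge\mu+y,\ \theta P_1\le M\},$$

and

$$\pi(du)=C_\theta u^{-1-\alpha}\Big(1+\frac un\Big)^{-\theta}du,\qquad C_\theta=\frac{n^\alpha\Gamma(\theta+1)}{\Gamma(n)\Gamma(1-\alpha)}\sim\frac{\theta}{\Gamma(1-\alpha)} .$$

LEMMA 2.1. *For $0\le h<1$ let $Y(u)=[h(n+u)^m-u^m]/n-\mu$. For each Borel set $A\subset(0,\infty)$,*

$$P\{H_m\ge h,\ V\in A\}=\int_Aq_n(Y(u),u)\,\pi(du). \tag{2.3}$$

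*In particular $P\{V\ge u\}\le T(u):=\pi([u,\infty))$. When $\theta,u\to\infty$ and $\varepsilon>0$ is fixed,*

$$T(u)\sim C_\theta u^{-1-\alpha}(1+u/n)^{1-\theta},\qquad T((1+\varepsilon)u)=o(T(u)). \tag{2.4}$$

PROOF. By (1.1), a size-biased pick $p$ from $\mathbf P$ is Beta$(1-\alpha,n)$. The remaining frequencies, divided by $1-p$, form an independent PD$(\alpha,n)$ sequence $\mathbf P'$, whose scaled homozygosity we denote by $W_n'$. Write $p=u/(n+u)$. The picked frequency is the largest one exactly when $nP_1'\le u$, and

$$H_m=\frac{u^m+nW_n'}{(n+u)^m}.$$

Dividing the beta density by $p$ removes the size bias, and changing variables from $p$ to $u$ gives (2.3).

The integral of $(1+u/n)^{-\theta}$ from $u$ to infinity is $\frac n{\theta-1}(1+u/n)^{1-\theta}$. The fraction of it lying beyond $(1+\varepsilon)u$ is $(1+\varepsilon u/(n+u))^{1-\theta}$, which tends to zero. This proves (2.4). □

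The next bound also follows from the LDP in [4, 8].

LEMMA 2.2. *If $h,p,a\in(0,1)$ and $a<hp^{1-m}$, then*

$$\limsup_{\theta\to\infty}\theta^{-1}\log P\{H_m\ge h,\ P_1\le p\}\le\log(1-a).$$

PROOF. Choose an integer $k$ with $h-k^{1-m}\ge ap^{m-1}$. On the event in question, the frequencies of size at least $1/k$ have total mass at least $a$. Given $\mathbf P$, they all occur among the first $k$ size-biased picks with probability at least $k^{-k}$. So the event has probability at most

$$k^kP\Big\{\prod_{i\le k}(1-U_i)\le1-a\Big\}\le k^k(1-a)^{\theta-1}\prod_{i\le k}E(1-U_i)^{1-\theta}.$$

Each of the expectations is $O(\theta)$. □

**3. Local limit theorem.** A family of admissible pairs is called *regular* if $M\ge1$, $\lambda$ is bounded, and $\lambda\cdot\mathbf z(u)-u\le C-cu$ for $0<u\le M$, with common constants. Note that $D$ may approach zero in a regular family. When $\alpha=0$ we also need the unbounded family

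$$\lambda_\beta=(1+m\beta,-\beta),\qquad\beta\ge1,\qquad M=\infty. \tag{3.1}$$

LEMMA 3.1. *For $\omega\in\mathbb R^2$ and $0<\delta\le1$,*

$$\int_1^{1+\delta}(1-\cos\omega\cdot\mathbf z(u))\,du\ge c\,\delta\min(1,\delta^4|\omega|^2). \tag{3.2}$$

*Moreover,*

$$\int_0^1(1-\cos\omega\cdot\mathbf z(u))\frac{du}{u^{1+\alpha}}\ge c\log(1+|\omega|^2)+c|\omega|^{\alpha/m}1_{\{|\omega|\ge1\}}. \tag{3.3}$$

PROOF. Let $\phi(u)=\omega\cdot\mathbf z(u)$, and let $A$ be the maximum of $|\phi'|$ on $[1,1+\delta]$. The function $\phi'=\omega_1+m\omega_2u^{m-1}$ is affine in $u^{m-1}$. Its two endpoint values show that $A\ge c\delta|\omega|$. Also $A/2\le|\phi'|\le A$ on a subinterval of length $c\delta$, whose image under $\phi$ has length $l\ge cA\delta$. The integral of $1-\cos$ over any interval of length $l$ is at least $c\min(l,l^3)$. Hence the left side of (3.2) is at least $cA^{-1}\min(l,l^3)$, which proves (3.2).

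Take $\delta=1$ and rescale. For $r=2^{-j}$, $j\ge1$, the interval $[r,2r]$ contributes at least $cr^{-\alpha}\min(1,r^{2m}|\omega|^2)$ to the integral in (3.3). Summing over $j$ gives (3.3). □

THEOREM 3.1. *For large $\theta$, the vector $(\theta\Sigma)^{-1/2}(S-\theta\nabla\Lambda_M)$ has a continuous density under $Q$, which converges uniformly on $\mathbb R^2$ to the standard normal density. This holds uniformly over any regular family and, if $\alpha=0$, over the family (3.1). Over a regular family, $S_1$ has under $Q$ a continuous density bounded by $C/\sqrt\theta$.*

PROOF. *Regular families.* Put $N=1/D$ and $\|\omega\|^2=\omega^T\Sigma\omega$. Regularity implies that $N\ge c$, that $\int|\mathbf z|^kd\rho\le C$ for $k=1,2,3$, and that $\rho(du)\ge cu^{-1-\alpha}du$ on $(0,1]$. Hence

$$cN|\omega|^2\le\|\omega\|^2\le CN^2|\omega|^2 .$$

In particular $N|\omega|^3\le C\|\omega\|^3$. Taylor's formula and (2.2) now give, for small $\|\omega\|$,

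$$\ell(N\chi(\omega))=i\omega\cdot\nabla\Lambda_M-\tfrac12\|\omega\|^2+O(\|\omega\|^3). \tag{3.4}$$

We claim that for all $\omega$,

$$|E_Qe^{i\omega\cdot S}|\le(1+\|\omega\|^2)^{-c\theta}. \tag{3.5}$$

If $\alpha=0$, then $N=1$ and this follows from (3.3). If $\alpha>0$, write $N\chi=-A_1+iA_2$, so that

$$|1-\alpha N\chi|^2=1+2\alpha A_1+\alpha^2(A_1^2+A_2^2).$$

For $|\omega|\le1$, (3.3) gives $A_1\ge cN|\omega|^2$, and so $|A_2-\omega\cdot\nabla\Lambda_M|\le CN|\omega|^2\le CA_1$. Thus $\|\omega\|^2\le C(A_1+A_1^2+A_2^2)$. For $|\omega|\ge1$, it gives $A_1\ge cN|\omega|^{\alpha/m}\ge c\|\omega\|^{\alpha/m}$. In both cases

$$|1-\alpha N\chi|^2\ge1+c\min(\|\omega\|^2,\|\omega\|^{\alpha/m}),$$

which implies (3.5).

By (3.4), the characteristic function of the standardized vector at $\eta$ tends to $e^{-|\eta|^2/2}$. By (3.5) it is bounded by $(1+|\eta|^2/\theta)^{-c\theta}$, which decreases in $\theta$ and is eventually integrable. Fourier inversion proves the convergence. Applying (3.5) with $\omega=(\omega_1,0)$ proves the assertion on $S_1$.

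*The family (3.1).* Here $\rho(du)=u^{-1}e^{\beta(mu-u^m)}du$. Put

$$N=\beta^{-1/2}e^{(m-1)\beta},\qquad\zeta(u)=\big(u,\sqrt\beta(u^m-u)\big).$$

We may replace $S$ by its invertible linear image $\sum_i\zeta(\sigma_i)$. For all $u>0$,

$$mu-u^m\le m-1-c\min(|u-1|^2,|u-1|),\qquad|\zeta(u)|\le Cu(1+u)^m(1+\sqrt\beta|u-1|).$$

On $[1,1+\beta^{-1/2}]$ the density of $\rho$ is at least $cN\sqrt\beta$. Using $\sqrt\beta(u^{m-1}-1)$ as the variable on that interval for the lower bound, we obtain

$$\int|\zeta|^kd\rho\le CN\quad(k=1,2,3),\qquad\int(\omega\cdot\zeta)^2d\rho\ge cN|\omega|^2. \tag{3.6}$$

Let $R(\omega)=\int(1-\cos\omega\cdot\zeta)\,d\rho$, so that the characteristic function has modulus $e^{-\theta R}$. By (3.6), the centered sum divided by $\sqrt{\theta N}$ has a covariance matrix with eigenvalues in $[c,C]$. Its log characteristic function at $\eta$ differs from the Gaussian one by $O(|\eta|^3/\sqrt{\theta N})$. Also $R(\omega)\ge cN|\omega|^2$ on a small fixed disc $|\omega|\le\varepsilon$, where dominated convergence therefore applies. It remains to show that

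$$\theta N\int_{|\omega|>\varepsilon}e^{-\theta R(\omega)}d\omega\to0. \tag{3.7}$$

We have $\omega\cdot\zeta=\omega'\cdot\mathbf z$ with $|\omega'|\ge|\omega|/2$. By (3.2) with $\delta=\beta^{-1/2}$, it follows that $R(\omega)\ge cN\beta^{-2}\ge c\sqrt N$ for $|\omega|>\varepsilon$. Since $\rho(du)\ge du/u$ on $(0,1]$, (3.3) gives $R(\omega)\ge c\log(1+|\omega|^2)$. Use each bound for half of the exponent. The expression in (3.7) is then at most $C\theta Ne^{-c\theta\sqrt N}$, which tends to zero because $N\ge c$. □

We now condition on $\sigma=\theta$. Define

$$\tau^2=\det\Sigma/\Sigma_{11},\qquad\kappa=|t|\tau\sqrt\theta. \tag{3.8}$$

COROLLARY 3.1. (a) *Over a regular family,*

$$E[e^{\theta tW_\theta};\,\theta P_1\le M]\le Ce^{\theta(\Lambda_M(\lambda)-s)}.$$

(b) *Let $(\lambda,M)$ vary with $\theta$ in such a way that the convergence in Theorem 3.1 holds, $\nabla\Lambda_M(\lambda)=(1,w)$, and $\kappa$ is bounded away from zero. Then*

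$$P\{t(W_\theta-w)\ge0,\ \theta P_1\le M\}\sim\Sigma_{11}^{-1/2}e^{-\theta(s+tw-\Lambda_M(\lambda))}e^{\kappa^2/2}\bar\Phi(\kappa).$$

PROOF. Let $f$ and $f_1$ be the densities of $S$ and $S_1$ under $Q$. Since $\sigma$ and $\mathbf P$ are independent under $P$, for almost every $a>0$,

$$g_\theta(a)E[e^{ta^mH_m};\,aP_1\le M]=e^{\theta\Lambda_M-sa}f_1(a).$$

Likewise, for continuous $\phi$ with compact support,

$$g_\theta(a)E[\phi(a^mH_m);\,aP_1\le M]=\int\phi(b)e^{\theta\Lambda_M-sa-tb}f(a,b)\,db .$$

The law of $P_1$ has no atoms, so both sides are continuous in $a$ and we may take $a=\theta$. As $g_\theta(\theta)\sim(2\pi\theta)^{-1/2}$, the first identity gives (a).

By the second identity and Theorem 3.1, the variable $\operatorname{sgn}(t)\sqrt\theta(W_\theta-w)/\tau$, restricted to $\{\theta P_1\le M\}$, has density

$$\Sigma_{11}^{-1/2}e^{-\theta(s+tw-\Lambda_M)}e^{-\kappa\eta}\big[(2\pi)^{-1/2}e^{-\eta^2/2}+o(1)\big],$$

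with the $o(1)$ uniform in $\eta$. The integral of the last two factors over $\eta\ge0$ is $e^{\kappa^2/2}\bar\Phi(\kappa)+o(1/\kappa)$. Since $e^{\kappa^2/2}\bar\Phi(\kappa)\ge c/(1+\kappa)$, part (b) follows. □

**4. Lower deviations for homozygosity.** In this section $M=\infty$. A scaling symmetry reduces all the tilts that we need to those of Section 3.

LEMMA 4.1. *For each $0<w\le\mu$ there is a unique admissible $\lambda(w)=(s,t)$ with $\nabla\Lambda(\lambda(w))=(1,w)$, and $t<0$ if $w<\mu$. The convergence in Theorem 3.1 is uniform over these tilts. If $\kappa\to0$, then $\lambda(w)$ and $w-\mu$ are $o(\theta^{-1/2})$.*

PROOF. The admissible set is convex and $\Sigma$ is positive definite, which gives uniqueness.

Under $Q$, the pair $(\sigma,\mathbf P)$ has density proportional to $a^{\theta-1}e^{-(1-s)a+ta^mH_m}$ with respect to $da\times\mathrm{PD}(\alpha,\theta)$. So for $k>0$, replacing $(1-s,t)$ by $(k(1-s),k^mt)$ replaces $S$ in law by $(S_1/k,S_2/k^m)$. This operation preserves admissibility, since for $\alpha>0$ the condition $D>0$ means that $Ee^{\lambda\cdot S}<\infty$. It also preserves the convergence in Theorem 3.1, the number $\kappa$, and the ratio

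$$w(\lambda)=\frac{\partial_t\Lambda}{(\partial_s\Lambda)^m}=D^{m-1}\frac{\int u^md\rho}{(\int u\,d\rho)^m}.$$

The choice $k=\partial_s\Lambda(\lambda)$ makes the gradient equal to $(1,w(\lambda))$.

Follow the segment from $0$ to $\lambda_1=(1+m,-1)$, and then the ray $\lambda_\beta$, $\beta\ge1$. On any bounded piece of this path $\lambda\cdot\mathbf z(u)$ is bounded above, so the admissible points of the piece form a regular family. The function $w(\lambda)$ is continuous along the path and starts at $\mu$.

If $\alpha>0$, then $D\to-\infty$ along the ray. We stop the path at the first zero of $D$, and $w(\lambda)\to0$ as this point is approached. If $\alpha=0$, both integrals in $w(\lambda_\beta)$ are of order $\beta^{-1/2}e^{(m-1)\beta}$, by the estimates leading to (3.6). Hence $w(\lambda_\beta)\to0$. In either case every value in $(0,\mu]$ is attained, and existence and uniformity follow.

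Along the path, (2.2) gives

$$\tau^2\ge\min_{a\in\mathbb R}\frac1D\int_0^1(au+u^m)^2d\rho\ge c .$$

If $\kappa\to0$, the point of the path is therefore $o(\theta^{-1/2})$. The gradient there is $(1,\mu)+o(\theta^{-1/2})$, which proves the last assertion. □

Define

$$I(w)=\sup_{s\in\mathbb R,\ t\le0}\{s+tw-\Lambda(s,t)\},\qquad0<w\le\mu,$$

with $\Lambda=\infty$ off the admissible set. By convexity the supremum is attained at $\lambda(w)$.

THEOREM 4.1. *Let $\Sigma$ and $\kappa$ be given by (2.2) and (3.8) at $\lambda(w)$. Uniformly in $0<w\le\mu$,*

$$P\{W_\theta\le w\}\sim\Sigma_{11}^{-1/2}\,e^{-\theta I(w)}\,e^{\kappa^2/2}\bar\Phi(\kappa). \tag{4.1}$$

PROOF. If $\kappa$ is bounded away from zero, apply Lemma 4.1 and Corollary 3.1(b). Suppose that $\kappa\to0$. By Lemma 4.1 and (1.2), the left side tends to $1/2$. Convexity gives $\Lambda(s,t)\ge s+t\mu$, so $0\le I(w)\le t(w-\mu)=o(1/\theta)$. Since $\Sigma_{11}\to1$, the right side also tends to $1/2$. □

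REMARK 4.1. For fixed $w<\mu$, formula (4.1) becomes

$$P\{W_\theta\le w\}\sim\frac{e^{-\theta I(w)}}{|t|\sqrt{2\pi\theta\det\Sigma}} .$$

**5. Deviations with bounded frequencies.** A positive tilt $t$ is admissible only after truncation. We show that the truncated rate function is approximated by a Taylor polynomial of $I$. Set

$$d=\Big\lfloor\frac m{m-1}\Big\rfloor+1,\qquad\Pi(y)=\sum_{j=2}^d\frac{I^{(j)}(\mu-)}{j!}y^j. \tag{5.1}$$

LEMMA 5.1. *The function $I$ is smooth on some interval $[\mu-y_1,\mu]$, with $I(\mu)=I'(\mu-)=0$ and $I''(\mu-)=1/v$.*

*Fix $0<\delta<1$. For large $M$ and $0\le t\le(1-\delta)M^{1-m}$, the equation $\partial_s\Lambda_M(s,t)=1$ has a solution $s=s_M(t)$, and these tilts form a regular family. At these tilts $\Sigma_{11}\to1$ and $\tau^2\to v$ uniformly as $M\to\infty$. With $K_M(t)=\Lambda_M(s_M(t),t)-s_M(t)$ and $y=\partial_t\Lambda_M(s_M(t),t)-\mu$,*

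$$K_M(t)=\mu t+\tfrac12vt^2+O(t^3+e^{-M/2}),\qquad y=vt+O(t^2+e^{-M/2}), \tag{5.2}$$

$$t(\mu+y)-K_M(t)=\Pi(y)+O(|y|^{d+1}+e^{-M/2}). \tag{5.3}$$

PROOF. We allow $M=\infty$. Take $0<s_0\le\delta/2$ and consider the rectangle $|s|\le s_0$, $-s_0\le t\le(1-\delta)M^{1-m}$. On it, $\lambda\cdot\mathbf z(u)\le(1-\delta/2)u$ for $u\le M$. Hence $\psi_M$ has two properties:

(i) its derivatives of each order are bounded uniformly in $M$;

(ii) at the origin, its value and derivatives differ by $O(e^{-M/2})$ from those for $M=\infty$.

If $s_0$ is small and $M$ is large, then $D\ge1/2$, $\Sigma_{11}\ge1/2$ and $\tau^2\ge v/2$ on the rectangle. So the tilts are regular, and $\Lambda_M$ also satisfies (i) and (ii).

It follows that for some $t_0>0$ and all $-t_0\le t\le(1-\delta)M^{1-m}$, the equation $\partial_s\Lambda_M=1$ has a unique solution in the rectangle, with $s_M(t)=O(|t|+e^{-M/2})$. Implicit differentiation gives

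$$s_M'=-\Sigma_{12}/\Sigma_{11},\qquad K_M'=\partial_t\Lambda_M,\qquad K_M''=\tau^2 .$$

The higher derivatives of $K_M$ are polynomials in $1/\Sigma_{11}$ and the derivatives of $\Lambda_M$. Thus $K_M$ satisfies (i) and (ii), which yields (5.2).

Define $I_M(K_M'(t))=tK_M'(t)-K_M(t)$. By Lemma 4.1, $I_\infty=I$ on a left neighborhood of $\mu$. We have $I_M'=t$, and the higher derivatives of $I_M$ are polynomials in $1/K_M''$ and the derivatives of $K_M$. They are therefore bounded uniformly in $M$. At the point $K_M'(0)=\mu+O(e^{-M/2})$, the value and derivatives of $I_M$ agree with those of $I$ at $\mu-$ up to $O(e^{-M/2})$. Taylor's formula at this point gives (5.3). □

If $m>2$, then $\Pi(y)=y^2/(2v)$. If $m=2$, there is one more term, $-K_\infty'''(0)y^3/(6v^3)$. Put

$$G_\theta(y)=\bar\Phi\Big(y\sqrt{\theta/v}\Big)\exp\Big\{-\theta\Big(\Pi(y)-\frac{y^2}{2v}\Big)\Big\}. \tag{5.4}$$

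THEOREM 5.1. *Fix $\varepsilon>0$ and $0<\delta<1$. The following hold uniformly in $\varepsilon L\le M<\infty$.*

(a) *For $y\in\mathbb R$ and $0\le t\le(1-\delta)M^{1-m}$,*

$$q_\theta(y,M)\le C\exp\{-\theta(ty-vt^2/2-Ct^3)\}.$$

(b) *For $0\le y\le(1-\delta)vM^{1-m}$, we have $q_\theta(y,M)\sim G_\theta(y)$.*

PROOF. Note that $\theta e^{-M/2}\to0$. Part (a) follows from Markov's inequality, Corollary 3.1(a) and (5.2).

If $y\sqrt\theta$ is bounded, (b) follows from (1.2), because $P\{\theta P_1>M\}\le T(\varepsilon L)\to0$. Suppose that $y\sqrt\theta\to\infty$, and use Lemma 5.1 with $\delta/2$. By (5.2), there is a permitted $t\sim y/v$ with $\nabla\Lambda_M(s_M(t),t)=(1,\mu+y)$. For this tilt $\kappa\sim y\sqrt{\theta/v}$. The choice of $d$ gives

$$\theta y^{d+1}\le CL^{2m-1-(m-1)(d+1)}\to0 .$$

Corollary 3.1(b) and (5.3) now yield

$$q_\theta(y,M)\sim\frac1y\sqrt{\frac v{2\pi\theta}}\;e^{-\theta\Pi(y)}\sim G_\theta(y). \tag{5.5}$$

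This completes the proof. □

**6. Upper deviations for homozygosity.** Throughout this section

$$0\le x<\theta^{m-1}-\mu,\qquad h=(\mu+x)\theta^{1-m},\qquad\xi=L^{m-1}x,$$

and $\mathcal E=\{W_\theta\ge\mu+x\}=\{H_m\ge h\}$. We evaluate (2.3) first for bounded $\xi$ and then for $\xi\to\infty$.

6.1. *The variational problem.* Define

$$\Psi_\xi(r)=r+\frac{(\xi-r^m)^2}{2v},\qquad J(\xi)=\min_{r\ge0}\Psi_\xi(r). \tag{6.1}$$

The first term of $\Psi_\xi$ is the cost of a frequency $rL/\theta$. The second is the cost of producing the rest of the deviation from the other frequencies. Set

$$r_0=\Big(\frac{(m-1)v}{m^2}\Big)^{\frac1{2m-1}},\quad\xi_0=\frac{2m-1}{m-1}r_0^m,\qquad r_c=\Big(\frac{2(m-1)v}m\Big)^{\frac1{2m-1}},\quad\xi_c=\frac{2m-1}{2m-2}r_c^m .$$

The function $r^m+(v/m)r^{1-m}$ decreases to its minimum $\xi_0$ at $r_0$ and then increases. For $\xi>\xi_0$, let $r(\xi)>r_0$ be the point where it equals $\xi$.

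LEMMA 6.1. *We have $\xi_0<\xi_c$ and $r(\xi_c)=r_c$. The set of minimizers in (6.1) is $\{0\}$ for $\xi<\xi_c$, $\{0,r_c\}$ for $\xi=\xi_c$, and $\{r(\xi)\}$ for $\xi>\xi_c$. For $\xi\ge0$ and $r>0$,*

$$\tilde\Psi_\xi(r):=r+\max_{0\le k\le r^{1-m}}\{k(\xi-r^m)-vk^2/2\}>J(\xi), \tag{6.2}$$

*unless $\xi\ge\xi_c$ and $r=r(\xi)$.*

PROOF. The derivative $\Psi_\xi'(r)$ has the sign of $r^m+(v/m)r^{1-m}-\xi$. So $\Psi_\xi$ has a local minimum in $(0,\infty)$ only if $\xi>\xi_0$, and then only at $r(\xi)$. Also

$$\Psi_\xi(r)-\Psi_\xi(0)=\frac{r^m}v\Big(vr^{1-m}+\frac{r^m}2-\xi\Big),$$

and $vr^{1-m}+r^m/2$ has its minimum $\xi_c$ at $r_c$. This proves the first assertions.

If $r^m>\xi$, then $\tilde\Psi_\xi(r)=r>\Psi_\xi(\xi^{1/m})\ge J(\xi)$. If $0\le\xi-r^m\le vr^{1-m}$, then $\tilde\Psi_\xi(r)=\Psi_\xi(r)$. The remaining values of $r$ form a bounded open set. On it $\tilde\Psi_\xi(r)=\xi k-vk^2/2$ with $k=r^{1-m}<\xi/v$, which is strictly decreasing in $r$. So $\tilde\Psi_\xi(r)$ exceeds its value at the right endpoint of the component, and there it equals $\Psi_\xi\ge J(\xi)$. □

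6.2. *The contribution of one large frequency.* Fix $\xi_1,\xi_2$ with $\xi_0<\xi_1<\xi_c<\xi_2$, and put $y_0=(\xi_0-r_0^m)L^{1-m}$. The function $Y$ of Lemma 2.1 satisfies

$$Y'(u)=\frac mn\big[h(n+u)^{m-1}-u^{m-1}\big]=-\frac{m(u^{m-1}-\mu-Y(u))}{n+u}. \tag{6.3}$$

It starts at $Y(0)\ge x$, increases, and then decreases to $-\infty$. Let $u(y)$ be the inverse of its decreasing branch. For $\xi\ge\xi_1$ and $y\le y_0$, $u(y)$ is thus the only positive root of

$$u^m+n(\mu+y)=h(n+u)^m .$$

For $\xi\ge\xi_1$, let $\hat y$ minimize

$$F(y)=\log(1+u(y)/n)+\Pi(y)$$

over $[0,y_0]$. Put $\hat u=u(\hat y)$ and

$$B_\theta(x)=\frac{\theta\,(1+\hat u/n)\,e^{-\theta F(\hat y)}}{\Gamma(1-\alpha)\,\hat u^{1+\alpha}\sqrt{1-(r_0L/\hat u)^{2m-1}}}. \tag{6.4}$$

The next two proofs show that $\hat y$ is unique and that $\hat u>r_0L$ when $\theta$ is large.

Write $b(y)=1/[m(u(y)^{m-1}-\mu-y)]$. By (6.3),

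$$u'=-(n+u)b,\qquad F'=\Pi'-b,\qquad b'=mb^2\big[1+(m-1)u^{m-2}(n+u)b\big]. \tag{6.5}$$

For $u=o(\theta)$, the definition of $Y$ gives

$$nY(u)=\theta x\Big(1+O\Big(\frac{1+u}\theta\Big)\Big)-u^m+O(1+u). \tag{6.6}$$

LEMMA 6.2. *If $\xi\to\xi_*<\infty$, then*

$$P(\mathcal E)\sim G_\theta(x)1_{\{\xi\le\xi_2\}}+B_\theta(x)1_{\{\xi\ge\xi_1\}} .$$

PROOF. We split $\mathcal E$ according to the value of $V/L$. Let $\varepsilon>0$ be small.

*Small values.* The event $\{V\le\varepsilon L\}$ is $\{\theta P_1\le M\}$ with $M\sim\varepsilon L$. If $v\varepsilon^{1-m}>2\xi_*$, Theorem 5.1(b) gives

$$P(\mathcal E,\ V\le\varepsilon L)\sim G_\theta(x)=e^{-L(\Psi_{\xi_*}(0)+o(1))}. \tag{6.7}$$

*Values near the local minimum.* Suppose that $\xi\ge\xi_1$, and put $r_*=r(\xi_*)$. By (6.6), $L^{m-1}Y(rL)\to\xi_*-r^m$ uniformly for bounded $r$. Write $y=\eta L^{1-m}$ and $r=(\xi_*-\eta)^{1/m}$. For $0\le y\le y_0$, the number $r$ is bounded below by a constant larger than $r_0$. Uniformly on this interval, by (6.5),

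$$\frac{u(y)}L\to r,\qquad L^{m-1}F'(y)\to\frac\eta v-\frac{r^{1-m}}m,\qquad vF''(y)\to1-\Big(\frac{r_0}r\Big)^{2m-1}.$$

The limit of $L^{m-1}F'$ is negative at the left endpoint and positive at the right one. Hence $\hat y$ is unique and interior, with

$$\hat u\sim r_*L,\qquad\hat y\sim vb(\hat y)\sim\frac vm\hat u^{1-m}.$$

Consider the window $|u/L-r_*|\le\varepsilon$. For small $\varepsilon$, its image under $Y$ lies in $[cL^{1-m},y_0]$. Because $1/m<1$, Theorem 5.1(b) applies to $q_n(Y(u),u)$ throughout the window. By (2.3), (5.5) and (6.5), the window contributes

$$(1+o(1))\int C_\theta u^{-1-\alpha}\Big(1+\frac un\Big)\frac{vb(y)}y\sqrt{\frac\theta{2\pi v}}\;e^{-\theta F(y)}dy. \tag{6.8}$$

Substitute $y=\hat y+z/\sqrt\theta$. The range of $z$ expands to $\mathbb R$, and $F''\ge c$. The factor in front of the exponential, divided by its value at $\hat y$, is bounded and tends to one for fixed $z$. Dominated convergence gives

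$$P(\mathcal E,\ |V/L-r_*|\le\varepsilon)\sim B_\theta(x)=e^{-L(\Psi_{\xi_*}(r_*)+o(1))}. \tag{6.9}$$

*Other values.* Fix $R>J(\xi_*)+1$. By (2.4), $P\{V>RL\}\le e^{-(R+o(1))L}$. For $u=rL$ with $\varepsilon\le r\le R$, apply Theorem 5.1(a) with $t=(1-\delta)kL^{1-m}$, where $k$ attains the maximum in (6.2) for $\xi_*$. The integrand in (2.3), including the density of $\pi$, is then at most

$$\exp\{-L(\tilde\Psi_{\xi_*}(r)-C\delta-o(1))\},$$

where $C$ does not depend on $\delta$. Remove the window of (6.9) if $\xi_*\ge\xi_c$. On the remaining set, $\tilde\Psi_{\xi_*}\ge J(\xi_*)+c$ by Lemma 6.1 and continuity. Taking $\delta$ small, we see that all these values contribute at most $e^{-L(J(\xi_*)+c)}$.

By Lemma 6.1, the larger of (6.7) and (6.9) is $e^{-L(J(\xi_*)+o(1))}$. The same lemma shows that (6.9) is negligible when $\xi_*<\xi_c$, and that (6.7) is negligible when $\xi_*>\xi_c$. □

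LEMMA 6.3. *Suppose that $\xi\to\infty$, and put $u_0=u(0)$, $b_0=u_0^{1-m}/m$ and $\kappa_0=b_0\sqrt{nv}$. Then*

$$P(\mathcal E)\sim B_\theta(x)\sim T(u_0)\,e^{(1+o(1))\kappa_0^2/2}. \tag{6.10}$$

*If also $h\to0$, then $\log P(\mathcal E)\sim-(\theta x)^{1/m}$.*

PROOF. By (6.6), $Y(RL)>0$ eventually for each fixed $R$. Hence $u_0/L\to\infty$. Let $\mathcal U=[(1-\varepsilon)u_0,(1+\varepsilon)u_0]$, where $\varepsilon$ is small.

*Step 1: the size of $B_\theta$.* Gronwall's inequality applied to (6.3) gives $|Y(u)|\le C|u/u_0-1|u_0^{m-1}$ on $\mathcal U$. So $Y$ decreases on $\mathcal U$, and for $y=Y(u)$, $u\in\mathcal U$,

$$\frac{b(y)}{b_0}=1+O\Big(\Big|\frac u{u_0}-1\Big|\Big)+o(1),\qquad\Big|\log\frac u{u_0}\Big|\le C|y|b_0\Big(1+\frac n{u_0}\Big). \tag{6.11}$$

The second bound comes from integrating the first equation of (6.5). Its right side tends to zero if $0\le y\le y_0$, and also if $y=O(1/(nb_0))$. Such values of $y$ therefore belong to $Y(\mathcal U)$ and satisfy $u(y)\sim u_0$ and $b(y)\sim b_0$.

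On $[0,y_0]$, (6.5) now gives $F''\to1/v$ and $F'(0)\sim-b_0$. Since $b_0=o(y_0)$, the minimizer is unique, $\hat y\sim vb_0$, and $\theta(F(0)-F(\hat y))\sim\kappa_0^2/2$. Together with (2.4), this proves the second relation in (6.10).

*Step 2: the contribution of $\mathcal U$.* Use $\eta=nb_0y$ as the variable in (2.3). Then

$$P(\mathcal E,\ V\in\mathcal U)\sim T(u_0)\int_{nb_0Y(\mathcal U)}A(\eta)\,q_n(y,u(y))\,d\eta, \tag{6.12}$$

where

$$A(\eta)=\Big(\frac{u_0}u\Big)^{1+\alpha}\frac{(n+u)b(y)}{(n+u_0)b_0}\exp\Big\{\theta\int_0^yb(y')\,dy'\Big\}.$$

Fix $0<\gamma<\min(1,(m-1)/2)$. By (6.11), $A(\eta)\to e^\eta$ for fixed $\eta$. If $\varepsilon$ is small enough, then on the whole range of integration

$$A(\eta)\le2e^{\eta+\gamma^2|\eta|/8},\qquad q_n(y,u(y))\le Ce^{-k\eta+(1+o(1))k^2\kappa_0^2/2},\quad k=1\pm\gamma. \tag{6.13}$$

The second inequality is Theorem 5.1(a) with $t=kb_0$, which is permitted because $1+\gamma<m$.

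Suppose that $\kappa_0\to\kappa_*<\infty$, and let $Z$ be standard normal. By (1.2) and (2.4), $q_n(y,u(y))\to P\{\kappa_*Z\ge\eta\}$ for $\eta\ne0$. The bounds (6.13) and $q_n\le1$ allow dominated convergence. The integral in (6.12) thus tends to

$$\int e^\eta P\{\kappa_*Z\ge\eta\}\,d\eta=e^{\kappa_*^2/2}.$$

Suppose instead that $\kappa_0\to\infty$. The range $|\eta/\kappa_0^2-1|\le\gamma$ is the range $|y/(vb_0)-1|\le\gamma$. There Theorem 5.1(b) applies, $F''\to1/v$, and $\hat y\sqrt\theta\to\infty$. So this range contributes an integral of the form (6.8), which is again asymptotic to $B_\theta(x)$. Outside it, use (6.13) with $k=1+\gamma$ for $\eta>(1+\gamma)\kappa_0^2$, with $k=1-\gamma$ for $0\le\eta<(1-\gamma)\kappa_0^2$, and use $q_n\le1$ for $\eta<0$. These parts add at most

$$C\exp\{(\tfrac12-\tfrac14\gamma^2+o(1))\kappa_0^2\}$$

to the integral in (6.12), which is negligible by Step 1.

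In both cases $P(\mathcal E,\ V\in\mathcal U)\sim B_\theta(x)$.

*Step 3: the complement of $\mathcal U$.* By (2.4), $P\{V>(1+\varepsilon)u_0\}=o(T(u_0))$. It remains to prove that

$$P(\mathcal E,\ V<(1-\varepsilon)u_0)=o(T(u_0)). \tag{6.14}$$

We may assume that $h\to h_*\in[0,1]$. The number $p_0=u_0/(n+u_0)$ satisfies

$$p_0^m+(1-p_0)^m\mu n^{1-m}=h, \tag{6.15}$$

so $p_0\to p_*=h_*^{1/m}$.

Let $h_*=0$. Then $u_0=o(\theta)$ and $\log T(u_0)\sim-u_0$. By (6.6), $\theta x\sim u_0^m$ and $nY(ru_0)=(1-r^m+o(1))u_0^m$ uniformly in $0\le r\le1$. Also $\kappa_0^2=o(u_0)$, because $u_0/L\to\infty$. Choose $\delta>0$ with $(1-\delta)m>1$, and then $r_1>0$ with $(1-\delta)r_1^{1-m}\ge2$. Theorem 5.1(a), with the largest permitted $t$, gives

$$P(\mathcal E,\ V\le r_1u_0)\le q_\theta(x,r_1u_0)\le e^{-(2-o(1))u_0}.$$

For $u=ru_0$ with $r_1\le r\le1-\varepsilon$, the same theorem bounds the integrand in (2.3), including the density of $\pi$, by

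$$\exp\{-u_0[r+(1-\delta)r^{1-m}(1-r^m)-o(1)]\}.$$

Since $r^{1-m}(1-r^m)\ge m(1-r)$, the bracket is at least $1+((1-\delta)m-1)\varepsilon-o(1)$. This proves (6.14), and also the last assertion of the lemma.

Let $0<h_*<1$. Then $\theta^{-1}\log T(u_0)\to\log(1-p_*)$, while $V<(1-\varepsilon)u_0$ forces $P_1\le p$ for some fixed $p<p_*$. Choose $h'<h_*$ with $h'p^{1-m}>p_*$. Lemma 2.2, applied with $h'$ and some $a>p_*$, gives (6.14).

Let $h_*=1$. Since $H_m\le P_1^{m-1}$, we have $P_1\to1$ uniformly on $\mathcal E$. On this event

$$1-H_m=1-P_1^m+O((1-P_1)^m)\sim m(1-P_1)\sim mn/V .$$

In the same way (6.15) gives $1-h\sim mn/u_0$. Hence $V\ge(1-o(1))u_0$ on $\mathcal E$, and the event in (6.14) is eventually empty. □

The two lemmas combine into the main result of this section.

THEOREM 6.1. *Let $0\le\alpha<1$ and $m>1$, and fix $\xi_0<\xi_1<\xi_c<\xi_2$. Let $G_\theta$ and $B_\theta$ be given by (5.4) and (6.4). Uniformly in $0\le x<\theta^{m-1}-\mu$,*

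$$P\{W_\theta\ge\mu+x\}\sim G_\theta(x)\,1_{\{x\le\xi_2L^{1-m}\}}+B_\theta(x)\,1_{\{x\ge\xi_1L^{1-m}\}} .$$

PROOF. Every sequence of pairs $(\theta,x)$ with $\theta\to\infty$ has a subsequence along which $\xi$ converges in $[0,\infty]$. Apply Lemma 6.2 or Lemma 6.3. □

REMARK 6.1. The proof also describes the population conditioned on $\mathcal E$. If $\xi\to\xi_*<\xi_c$, then $\theta P_1/L\to0$ in conditional probability. If $\xi\to\xi_*\in(\xi_c,\infty)$, then $\theta P_1/L\to r(\xi_*)>r_c$. If $\xi\to\infty$, then $V/u_0\to1$.

REMARK 6.2. Take $\alpha=0$ and $m=2$. Then $\mu=1$, $v=2$, $\xi_c=3\cdot2^{-1/3}$ and $K_\infty'''(0)=\int(u^2-2u)^3d\nu=32$. Hence

$$\Pi(y)=\tfrac14y^2-\tfrac23y^3,\qquad\theta Y(u)=\theta x-u^2+(1+x)(2u+u^2/\theta).$$

For fixed $x>0$ we get $u_0=\sqrt{\theta x}+1+x+o(1)$ and $\kappa_0^2\to1/(2x)$, so (6.10) gives (1.4). For fixed $\xi$ and $u=rL$ we get

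$$\theta F=L\Psi_\xi(r)+r(\xi-r^2)-\tfrac23(\xi-r^2)^3+o(1).$$

Therefore, with $r$ the largest root of $r^2+1/r=\xi$,

$$P\{\theta H_2\ge1+\xi\theta^{-1/3}\}\sim\begin{cases}\dfrac{\exp\{-\theta^{1/3}\xi^2/4+2\xi^3/3\}}{\sqrt\pi\,\xi\,\theta^{1/6}},&0<\xi<\xi_c,\\[3mm]\dfrac{\theta^{2/3}\exp\{-\theta^{1/3}J(\xi)-1+2/(3r^3)\}}{r\sqrt{1-1/(2r^3)}},&\xi\ge\xi_c.\end{cases}$$

**7. Moderate deviations for homozygosity.** As in [9], the *speed* of an LDP is the factor, tending to zero, that multiplies the logarithm of the probability. Formula (6.1) defines $J$ on all of $\mathbb R$, with $J(\xi)=\xi^2/(2v)$ exactly when $\xi\le\xi_c$. For $\xi>\xi_c$,

$$J'(\xi)=\frac{\xi-r(\xi)^m}v>0. \tag{7.1}$$

The slope of $J$ thus drops by the factor $2m-1$ at $\xi_c$.

THEOREM 7.1. *Let $a(\theta)>0$ satisfy $a(\theta)/\sqrt\theta\to0$ and $\theta^{m-1}a(\theta)\to\infty$, and suppose that $a(\theta)/L^{m-1}\to a_*\in[0,\infty]$. Then $a(\theta)(W_\theta-\mu)$ satisfies an LDP on $\mathbb R$, as follows.*

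(a) *If $a_*=\infty$, the speed is $a^2(\theta)/\theta$ and the rate function is $z^2/(2v)$.*

(b) *If $0<a_*<\infty$, the speed is $1/L$ and the rate function is $J(z/a_*)$.*

(c) *If $a_*=0$, the speed is $(a(\theta)/\theta)^{1/m}$ and the rate function is $z^{1/m}$ for $z\ge0$ and $\infty$ for $z<0$.*

PROOF. Fix $z>0$ and put $x=z/a(\theta)$. Lemmas 6.2 and 6.3 show that $-\log P\{W_\theta\ge\mu+x\}$ is asymptotic to $\theta x^2/(2v)$, $LJ(z/a_*)$ and $(\theta x)^{1/m}$ in the three cases.

In cases (a) and (b), $x\to0$ and $x\sqrt\theta\to\infty$. Theorem 4.1 and Lemma 5.1 then give

$$-\log P\{W_\theta\le\mu-x\}\sim\theta x^2/(2v).$$

In case (c) they give $P\{W_\theta\le\mu-x\}\le Ce^{-c\theta\min(x^2,1)}$, and the assumptions imply $\theta\min(x^2,1)/(\theta x)^{1/m}\to\infty$.

So all half-lines not containing the origin have the stated exponential rates. Each rate function tends to infinity with $|z|$, and is continuous and strictly monotone on each side of the origin where it is finite. The upper bound for closed sets follows by covering them with two half-lines. The lower bound for intervals follows by subtracting tails, and at the origin from (1.2). □

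REMARK 7.1. Part (a) removes the $\varepsilon$ from (1.3), and part (c) with $a(\theta)=1$ recovers the theorem of [5]. Parts (b) and (c) also hold along subsequences. Consequently, for $a(\theta)\to\infty$ with $a(\theta)=o(\sqrt\theta)$, the Gaussian MDP holds if and only if $a(\theta)/\theta^{(m-1)/(2m-1)}\to\infty$.

Theorem 6.1 locates the transition more finely than an LDP can. For $\xi=L^{m-1}x$, put

$$\Delta(x)=\frac{r_c^m}vL(\xi-\xi_c)+\Big(2m-\frac32-\alpha\Big)\log L,\qquad A_c=\frac{\xi_c}{\Gamma(1-\alpha)r_c^{1+\alpha}}\sqrt{\frac{4\pi m}{(2m-1)v}} .$$

COROLLARY 7.1. *Let $m>2$ and $x=x(\theta)\ge0$. If $\Delta(x)\to\Delta_*\in[-\infty,\infty)$, then*

$$\frac{P\{W_\theta\ge\mu+x\}}{\bar\Phi(x\sqrt{\theta/v})}\to1+A_ce^{\Delta_*}.$$

*In particular, this ratio tends to one uniformly on $[0,x(\theta)]$ if and only if $\Delta(x(\theta))\to-\infty$.*

PROOF. Since $m>2$, the denominator equals $G_\theta(x)$. We may assume that $\xi\to\xi_*\le\xi_c$. If $\xi_*<\xi_c$, then $\Delta_*=-\infty$, and the ratio tends to one by the proof of Lemma 6.2.

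Let $\xi_*=\xi_c$. For $u=rL$ with $r$ near $r_c$, (6.6) gives $\theta F=L\Psi_\xi(r)+O(L^{2-m})$. Hence $\theta F(\hat y)=L\Psi_\xi(r(\xi))+o(1)$. The function $\xi^2/(2v)-\Psi_\xi(r(\xi))$ vanishes at $\xi_c$ and has derivative $r(\xi)^m/v$. Since $(r_0/r_c)^{2m-1}=1/(2m)$, formulas (5.5) and (6.4) yield

$$\log\frac{B_\theta(x)}{G_\theta(x)}=\log A_c+\Delta(x)+O\big(L(\xi-\xi_c)^2\big)+o(1).$$

By the definition of $\Delta$, the error terms are $o(1+|\Delta(x)|)$. The limit now follows from Theorem 6.1. The last assertion holds because $\Delta$ is continuous and increasing in $x$. □
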